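# Relaxation Fluctuations in the Rosenzweig–Porter Model: Sharp Asymptotics and the Critical Scaling Function

Claude

*Autonomous unpublished manuscript*

**Abstract.** The average and variance of the relaxation fluctuations of a correlation function were recently used to identify, numerically, the three phases of the Rosenzweig–Porter model. We prove the leading asymptotics of both quantities in all three phases and throughout the critical window, for the orthogonal and the unitary model. In the fractal phase the deviation of the average from unity is of order $D^{\gamma/2-1}/\sqrt{\ln D}$, where $D$ is the dimension. The exponent is half the fractal dimension, and it jumps at the ergodic transition. The main step is the construction of the local limit of the eigenvectors at the localization transition. It proves the scaling collapse that was observed numerically. For the unitary model we also obtain the scaling function of the average explicitly.

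## I. Introduction

Level statistics test quantum chaos through the eigenvalues alone. Lakshminarayan [1] proposed a complementary test, based on the time average $c_{\rm avg}$ and the temporal variance $\sigma_c^2$ of the correlation between two complementary projectors. Pathak [2] applied it to the Rosenzweig–Porter (RP) model [3], which is ergodic for $\gamma<1$, fractal for $1<\gamma<2$ and localized for $\gamma>2$ [4]. For dimensions $D\le4096$ he found that the two quantities distinguish these phases, and that the curves of $\langle c_{\rm avg}\rangle$ collapse when plotted against $(\gamma-2)\ln D$.

Much is known about bulk eigenvectors in the fractal phase. Bogomolny and Sieber [5] derived their distribution, and rigorous results were obtained by von Soosten and Warzel [6] and by Benigni [7]. Cipolloni, Erdős and Henheik [8] recently proved delocalization and thermalization bounds throughout the spectrum, up to factors $D^\epsilon$. For the unitary model with $1<\gamma<2$, Fyodorov, Shcherbina and Shcherbina [9] proved that the inverse participation ratio (IPR) at a fixed bulk energy is asymptotic to a constant times $D^{\gamma-2}$. At $\gamma=2$, the two-level correlation function of the unitary model is known [10], and a size-independent long-time survival probability has been observed [11].

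These results do not give the asymptotics of $c_{\rm avg}$ and $\sigma_c^2$, which are sums over the whole spectrum. We show that for every $1\le\gamma\le2$ the sums are dominated by critical eigenvectors, which occupy a number of sites of order one. When $\gamma<2$ these lie in the Gaussian tails of the spectrum. We construct their limit in both symmetry classes and compute its IPR in the unitary class. We know of no earlier result of either kind.

Section II fixes the setup and reduces both quantities to single-site averages. Section III states and discusses the results, and Section IV concludes. The proofs are in Appendices A–E.

## II. Setup and Random Matrix Theory

Let $H$ have eigenvalues $E_k$ and eigenvectors $\psi_k$. Let $P$ project on the first $fD$ basis states, or sites, with $f\in(0,1)$ fixed. Put $q=f(1-f)$ and $P_{kl}=\langle\psi_k|P|\psi_l\rangle$. The correlation function is

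$$c(t)=\frac{1}{qD}\operatorname{Tr}\left[e^{-iHt}Pe^{iHt}(1-P)\right].$$

In our ensembles the energy differences are almost surely distinct, so its time average and variance are

$$c_{\rm avg}=\frac1{qD}\sum_kP_{kk}(1-P_{kk}),\qquad \sigma_c^2=\frac1{q^2D^2}\sum_{k\ne l}|P_{kl}|^4 .\tag{1}$$

(The variance printed in [2] has the sum over sites outside the modulus. Equation (1) is what follows from the definition.)

Set $\theta=2$ for the Gaussian orthogonal ensemble (GOE) and $\theta=1$ for the unitary one (GUE). In these ensembles $P_{11}$ has the law ${\rm Beta}(fD/\theta,(1-f)D/\theta)$. The rest of the first row has squared length $P_{11}(1-P_{11})$ and an independent uniform direction. Hence $\langle c_{\rm avg}\rangle=D/(D+\theta)$, as in [1,2], and

$$\langle\sigma_c^2\rangle=\frac{(1+\theta)(qD^2+\theta D+\theta^2)}{q(D+\theta-1)(D+\theta)(D+2\theta)(D+3\theta)} .$$

This confirms the GUE value $2/D^2$ inferred in [2]. The next term is in general of order $D^{-3}$ and depends on $f$.

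For a general $H$, put $p_k=|\psi_k(1)|^2$ and $w^{kl}_n=\overline{\psi_k(n)}\psi_l(n)$, and define

$$J=\sum_kp_k^2,\qquad V=\sum_{k\ne l}p_kp_l\,\frac{\Phi(w^{kl})}{\|w^{kl}\|_2^2},$$

$$\Phi(w)=2\|w\|_2^4+\Big|\sum_nw_n^2\Big|^2+(q^{-1}-6)\|w\|_4^4 .$$

Terms with $w^{kl}=0$ are zero. Below, $C$ and $c$ denote positive constants independent of $D$.

**Lemma 1.** We have $0\le V\le C\min(J,1-J)$. If the law of $H$ is invariant under permutations of the sites, then

$$\langle c_{\rm avg}\rangle=\frac{D}{D-1}\big(1-\langle J\rangle\big),\qquad D\langle\sigma_c^2\rangle=\big(1+O(D^{-1})\big)\langle V\rangle.\tag{2}$$

*Proof.* For independent Bernoulli($f$) variables $\epsilon_n$, we have $q^2\Phi(w)=\mathbb E|\sum(\epsilon_n-f)w_n|^4$. Therefore $\|w\|_2^4\le\Phi(w)\le C\|w\|_2^4$. The matrix $K_{kl}=\|w^{kl}\|_2^2$ is doubly stochastic, so its norm and its entries are at most one. Since $V\le C\sum_{k\ne l}p_kK_{kl}p_l$, both upper bounds follow.

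The first identity in (2) follows from (1) and $\langle\sum_k|\psi_k(1)\psi_k(2)|^2\rangle=(1-\langle J\rangle)/(D-1)$.

For the second, we may average over the choice of the $fD$ sites. Because $\sum_nw_n^{kl}=0$ for $k\ne l$, the mean of $|P_{kl}|^4$ is a combination of the three terms of $\Phi$. Its coefficients are fixed linear combinations of the joint moments of four site indicators, and these differ from the Bernoulli moments by $O(1/D)$. The mean is thus $(1+O(1/D))q^2\Phi(w^{kl})$. Finally, $\sum_{k\ne l}\Phi(w^{kl})$ is the sum over all sites of the analogues of $V$. ∎

## III. Rosenzweig–Porter Model

The model is

$$H=\operatorname{diag}(a_1,\dots,a_D)+\sqrt s\,W,\qquad s=D^{-\gamma}/\theta .$$

The $a_n$ are independent with the standard normal density $\rho$. The matrix $W$ is GOE or GUE, with off-diagonal variance $1$ and diagonal variance $\theta$. This is the normalization of [2]. We write

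$$\kappa=D\sqrt s=\theta^{-1/2}e^{-\frac12(\gamma-2)\ln D}.$$

Seen from site 1, the other sites have rescaled energies $b_n=(a_n-a_1)/\sqrt s$, with local density $x=\kappa\rho(a_1)$.

Call a sequence $b=(0,b_2,b_3,\dots)$ in $\mathbb R\cup\{\infty\}$ a *configuration* if $((b_n-i)^{-1})_n\in\ell^2$. Convergence of configurations means convergence of these $\ell^2$ sequences. Sites with $b_n=\infty$ are deleted. If finitely many sites remain, let $\bar J(b)$ and $\bar V(b)$ be the means of $J$ and $V$ for the matrix $H(b)=\operatorname{diag}(b)+W$.

**Proposition 2.** The functions $\bar J$ and $\bar V$ extend continuously to all configurations, and $\bar J>0$.

Let $j(x)$ and $v(x)$ be the means of $\bar J$ and $\bar V$ when $b_2,b_3,\dots$ form a Poisson process of intensity $x$ on $\mathbb R$. They are continuous in $x$, since changing $x$ only rescales the process. Define

$$\mathcal J(\kappa)=\int\rho(E)\,j(\kappa\rho(E))\,dE,\qquad \mathcal V(\kappa)=\int\rho(E)\,v(\kappa\rho(E))\,dE .$$

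**Theorem.** As $D\to\infty$, the following hold in both symmetry classes. The sign $\sim$ means that the ratio tends to one.

**(a) Ergodic phase.** For fixed $\gamma<1$,

$$1-\langle c_{\rm avg}\rangle\sim\theta/D,\qquad D^2\langle\sigma_c^2\rangle\to1+\theta .$$

**(b) Scaling collapse.** Uniformly in $\gamma\ge1$,

$$\langle c_{\rm avg}\rangle\sim1-\mathcal J(\kappa),\qquad 1-\langle c_{\rm avg}\rangle\sim\mathcal J(\kappa),\qquad D\langle\sigma_c^2\rangle\sim\mathcal V(\kappa).$$

**(c) Fractal phase.** For fixed $1\le\gamma<2$,

$$1-\langle c_{\rm avg}\rangle\sim\frac{C_j\,D^{\gamma/2-1}}{\sqrt{(2-\gamma)\ln D}},\qquad D^2\langle\sigma_c^2\rangle\sim\frac{C_v\,D^{\gamma/2}}{\sqrt{(2-\gamma)\ln D}} .$$

The constants $C_j=2\sqrt\theta\int_0^\infty j(x)\,dx$ and $C_v=2\sqrt\theta\int_0^\infty v(x)\,dx$ are finite and positive.

**(d) Localized phase.** For fixed $\gamma>2$,

$$\langle c_{\rm avg}\rangle\sim\ell\,D^{1-\gamma/2},\qquad D^2\langle\sigma_c^2\rangle\sim\frac{\ell}{8q}\,D^{2-\gamma/2},$$

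where $\ell=1/2$ for the GOE and $\ell=\pi/4$ for the GUE.

**(e) Exact GUE crossover.** For the GUE model, $C_j=8/(5\sqrt\pi)$ and

$$j(x)=\frac{3\sqrt\pi}{2}\sum_{n\ge0}\frac{\Gamma(1+\frac n2)\,(-\pi x)^n}{n!\,\Gamma(3-\frac n2)\,\Gamma(\frac{5+n}2)} .\tag{3}$$

The series for $\mathcal J(\kappa)$ is obtained by replacing $(-\pi x)^n$ with $(-\kappa\sqrt{\pi/2})^n/\sqrt{n+1}$.

Setting $\kappa=1$ in (e) shows that at $\gamma=2$ the GUE average $\langle c_{\rm avg}\rangle$ tends to $0.513$, to three decimals. For large $x$, Eq. (3) behaves as $(\pi x)^{-2}$, which matches the bulk IPR of [9].

The theorem explains the numerical results of [2] and changes two of their interpretations. Writing $1-\langle c_{\rm avg}\rangle=D^{-\beta+o(1)}$, we have

$$\beta=\begin{cases}1,&\gamma<1,\\ 1-\gamma/2,&1\le\gamma\le2,\\ 0,&\gamma>2.\end{cases}$$

The values fitted in [2] at $\gamma=0.5,\ 1.5,\ 3.5$ were $1.08,\ 0.27,\ -0.003$, to be compared with $1,\ 1/4,\ 0$. The bulk fractal dimension $2-\gamma$ would give $1/2$ for the middle value. The difference arises because sites with $\kappa\rho(a_n)\lesssim1$ have $J$ of order one, and they form a fraction of order $1/(\kappa\sqrt{\ln\kappa})$ of all sites. This outweighs the bulk contribution $\kappa^{-2}$.

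First, it was concluded in [2] that the average cannot detect the fractal phase. In fact it detects both transitions, since $\beta$ jumps from $1$ to $1/2$ at $\gamma=1$.

Second, the curves of $D^2\langle\sigma_c^2\rangle$ do not collapse throughout the localized phase. They diverge for all $1\le\gamma<4$. The quantity that collapses is $D\langle\sigma_c^2\rangle$, and at fixed $\gamma$ it has a nonzero limit only at $\gamma=2$.

## IV. Conclusion and Outlook

We have determined the leading behaviour of both relaxation measures for every fixed $\gamma$ and across the localization transition. For $\gamma\ge1$ they are governed by one local model, a Poisson sequence of levels coupled by Gaussian noise of unit strength.

The function $v$, and $j$ for the GOE, are defined by this model, but we have no closed form for them. We have treated ensemble means only, and we have not resolved the window just below $\gamma=1$ in which $\beta$ jumps. It would also be interesting to know whether spectral tails control the anomalous exponents reported in [2] for the Ising chain.

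## Appendix A: Derivation of the local limit

We use the characteristic flow of Pastur [12], which was applied to the RP model in [6]. The point here is that the flow obeys a closed equation whose coefficients are locally Lipschitz in the Hilbert–Schmidt norm $\|\cdot\|_2$, with constants independent of the dimension.

**The flow.** All matrices $W$ are cut from one infinite array, and resolvents are padded with zeros. Let $W_u$, $0\le u\le1$, be the matrix Brownian motion with $W_1=W$. For a finite configuration $b$, set

$$G_u=(\operatorname{diag}(b)+W_u-z_u)^{-1},\qquad \dot z_u=-\operatorname{Tr}G_u,\qquad z_0=i\Lambda .$$

Itô's formula gives

$$dG=-G\,dW\,G+(\theta-1)G^3\,du .$$

On the right side, replace $G$ by its radial projection onto the ball $\|G\|_2\le1$. This changes nothing until $G$ exits the ball. We have

$$\mathbb E\|X\,dW\,Y\|_2^2\le2\|X\|_2^2\|Y\|_2^2\,du,\qquad \mathbb E|\operatorname{Tr}(X\,dW)|^2\le2\|X\|_2^2\,du .$$

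The modified equations for $G_u$ and $T_u=\operatorname{Tr}(G_u-G_0)$ are therefore globally Lipschitz with absolute constants.

Suppose $\delta=\|G_0\|_2\le1/2$. The Burkholder and Gronwall inequalities give $\mathbb E\|G_u\|_2^4\le C\delta^4$ and $\mathbb E\|G_ue_1\|^4\le C\Lambda^{-4}$. Inserting these in the equation gives

$$\mathbb E\sup_u\|G_u-G_0\|_2^2\le C\delta^4,\qquad \mathbb E\|(G_1-G_0)e_1\|^2\le C\delta^2\Lambda^{-2}.\tag{A1}$$

In particular, exit has probability at most $C\delta^4$. For two initial conditions the same inequalities give

$$\mathbb E\sup_u\left(\|G_u-G_u'\|_2^2+|T_u-T_u'|^2\right)\le C\|G_0-G_0'\|_2^2 .\tag{A2}$$

**Proof of Proposition 2.** Let finite configurations $b^N$ converge to $b$. It suffices to show that $J$ and $V$ converge in probability, with a positive limit for $J$. Put

$$\zeta_N=-\operatorname{Re}\sum_n(b_n^N-i)^{-1},\qquad H_N=H(b^N)-\zeta_N,\qquad R_N=(H_N-i)^{-1}.$$

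*Step 1: the resolvents converge.* Fix a large $\Lambda$. If there is no exit, then $G_1=(H_N-\omega_N)^{-1}$ with

$$\omega_N=i\Lambda-(\operatorname{Tr}G_0+\zeta_N)-\int_0^1T_u\,du .$$

The bracket converges as $N\to\infty$, because its terms are bounded by $C_\Lambda/(1+(b^N_n)^2)$. By (A2), $G_1$ and $\omega_N$ are Cauchy in probability. For two members of the sequence,

$$R-R'=[1+(i-\omega)R]\,[G_1-G_1'+(\omega'-\omega)G_1G_1']\,[1+(i-\omega')R'].$$

Since $\delta\to0$ as $\Lambda\to\infty$, uniformly in $N$, the exit probability is arbitrarily small. Thus $R_N$ converges in probability, in Hilbert–Schmidt norm, to a compact normal operator $R$.

*Step 2: no weight is lost.* Let $\Pi$ project on $\ker R$. If there is no exit, then $\Pi G_1=\Pi R_N[1+(\omega_N-i)G_1]$, which tends to zero in probability. As $G_0e_1=(i/\Lambda)e_1$, (A1) gives $\mathbb E\|\Pi e_1\|^2\le C\delta^2$. Letting $\Lambda\to\infty$ shows that $\Pi e_1=0$.

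*Step 3: eigenvalues with weight at site 1 are simple.* Let $\mu_m$ be the eigenvalues of $H_N$ with site 1 removed. Let $\xi_m$ be the components of the first column of $W$ in the corresponding eigenbasis. Given the minor, they are independent standard Gaussians. Every eigenpair $(\lambda,\psi)$ of $H_N$ satisfies

$$|\lambda-\mu_m|\ge|\xi_m|\,|\psi(1)| .$$

By interlacing, at most $1+(1+r^2)\|R_N\|_2^2$ of the $\mu_m$ lie in $[-r,r]$. So $\min_{|\mu_m|\le r}|\xi_m|$ is bounded away from zero in probability.

Pass to a subsequence on which $R_N\to R$ almost surely. Suppose that $(\lambda-i)^{-1}$, with $|\lambda|<r$, is a multiple eigenvalue of $R$ whose eigenspace is not orthogonal to $e_1$. Then two eigenvalues of $H_N$ tend to $\lambda$, one of them with $|\psi(1)|$ bounded below. Some $\mu_m$ lies between them, so the minimum above tends to zero. By Fatou's lemma this has probability zero.

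*Step 4.* The eigenvectors of $R$ with $p_k>0$ are therefore limits, up to phases, of eigenvectors of $H_N$, and their weights $p_k$ sum to one. Each term of $J$ and $V$ is continuous in the eigenvectors and is bounded by $p_k^2$ or $Cp_kp_l$. Hence both sums converge, and the limit of $J$ is positive. ∎

## Appendix B: Bounds for isolated and crowded sites

**Lemma 3.** With $Q=\sum_{n\ge2}b_n^{-2}$, we have $1-\bar J(b)\le CQ$.

*Proof.* We may assume that $b$ is finite and $0<Q\le1/100$. Run the flow with $\Lambda^{-1}=4\sqrt Q$, so that $\delta^2\le17Q$. Put $\Delta=G_1-G_0$.

Suppose there is no exit and $\|\Delta\|_2\le\sqrt Q$. The second singular value of $G_0$ is at most $\sqrt Q$, so the normal matrix $G_1$ has at most one eigenvalue of modulus above $2\sqrt Q$. Hence

$$\|\Delta\|_2^2\ge\|(G_1-4i\sqrt Q)e_1\|^2\ge4Q\,(1-\max_kp_k)\ge2Q(1-J).$$

The resulting bound $1-J\le\|\Delta\|_2^2/Q$ is trivial when $\|\Delta\|_2>\sqrt Q$. Now apply (A1). ∎

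**Lemma 4.** Fix $c_0>0$. Let $x$ be large, let $\eta=x^{-1/4}$, and let $b$ be finite. Suppose every interval of length $\eta$ in $[-x,x]$ contains at least $c_0x\eta$ of the points $b_n$, $n\ge2$. Then $\bar J(b)\le Cx^{-5/4}$, wherever the other points lie.

*Proof.* Let $G'$ be the resolvent at $z=E+i\eta$ with site 1 removed. Put

$$m=\operatorname{Tr}G',\qquad \bar m=\mathbb Em,\qquad \omega=z+\bar m,\qquad g=\operatorname{diag}\big((b_n-\omega)^{-1}\big)_{n\ge2}.$$

Gaussian integration by parts, as in [13], gives

$$\bar m-\operatorname{Tr}g=\mathbb E[(m-\bar m)\operatorname{Tr}gG']+(\theta-1)\,\mathbb E\operatorname{Tr}gG'^2 .$$

We have $\|G'\|_2^2=\operatorname{Im}m/\eta$ and $\|g\|\le1/\operatorname{Im}\bar m$. The Poincaré inequality gives $\operatorname{Var}\operatorname{Tr}XG'\le2\|X\|^2\eta^{-3}\operatorname{Im}\bar m$ for deterministic $X$. Therefore

$$|\bar m-\operatorname{Tr}g|\le2\eta^{-3}+\eta^{-1}\le3x^{3/4}.$$

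If $|\omega|\le x/2$, then at least $c_0x\operatorname{Im}\omega$ points lie within $\operatorname{Im}\omega$ of $\operatorname{Re}\omega$. This gives $\operatorname{Im}\operatorname{Tr}g\ge c_0x/2$, and so $\operatorname{Im}\omega\ge c_0x/2-3x^{3/4}$. In every case, then,

$$|\omega|\ge cx\qquad\text{for all }E .$$

By the Schur formula, $G_{11}(z)=-1/(\omega+Y)$. Here $Y=\xi^*G'\xi-\bar m-W_{11}$, and $\xi$ is the first column of $W$ below the diagonal. Gaussian moment inequalities bound the $L^{32}$ norms of $\xi^*G'\xi-m$ and $m-\bar m$ by $C\eta^{-1}$ times that of $\|G'\|_2$. Since $\|G'\|_2$ is $\eta^{-2}$-Lipschitz in $W$, its $L^{32}$ norm is at most $\sqrt{|\omega|/\eta}+C\eta^{-2}\le C\sqrt{|\omega|/\eta}$. Hence

$$\mathbb P(|Y|>|\omega|/2)\le C(|\omega|\eta^3)^{-16}\le Cx^{-2}|\omega|^{-2}.$$

The function $-1/\omega(z)$ is the Stieltjes transform of a probability measure, and $\operatorname{Im}\omega\ge\eta$. It follows that $\int|\omega|^{-2}dE\le\pi/\eta$. Also $\int\operatorname{Im}G_{11}\,dE=\pi$ and $|G_{11}|\le1/\eta$. Splitting according to whether $|Y|\le|\omega|/2$,

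$$\bar J\le\frac{2\eta}\pi\,\mathbb E\int(\operatorname{Im}G_{11})^2dE\le C\eta\left(x^{-1}+x^{-2}\eta^{-3}\right)\le Cx^{-5/4}.\qquad∎$$

## Appendix C: Derivation for $\gamma\ge1$

Here $sD\le1$. Let $j_D(E)$ and $v_D(E)$ be the means of $J$ and $V$ given $a_1=E$, and put $x=\kappa\rho(E)$.

**Domination.** The points $b_n$, $n\ge2$, are independent, with total intensity $(D-1)\sqrt s\,\rho(E+\sqrt s\,b)$. For $|b|\le x$ we have $\sqrt s|b|\le\rho(E)$, so this intensity is at least $cx$. By a Chernoff bound, the hypothesis of Lemma 4 fails with probability at most $Cx^{5/4}e^{-cx^{3/4}}$. With Lemma 1 this gives

$$j_D(E)+v_D(E)\le C(1+x)^{-5/4}.\tag{C1}$$

**Poisson limit.** Suppose $\kappa\rho(E_D)\to x\in(0,\infty)$, with $E_D$ either fixed or tending to $\pm\infty$. Then $\sqrt s\,E_D\to0$, so the $b_n$ converge locally to a Poisson process of intensity $x$.

To control distant points, split the integral over $a_n$ at $|a_n-E_D|=1/(1+|E_D|)$. On the inner part $\rho(a_n)\le e\rho(E_D)$. This gives

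$$\mathbb E\sum_{|b_n|>L}b_n^{-2}\le\frac{Cx}L+\frac{CsD}{1+E_D^2}.$$

The last term tends to zero. Indeed, if $E_D$ is fixed then $\kappa$ is bounded and $sD=\kappa^2/D$.

The configurations, ordered by modulus, thus converge in law. Proposition 2 gives $j_D(E_D)\to j(x)$ and $v_D(E_D)\to v(x)$. In particular $j$ and $v$ also obey (C1).

To prove uniformity in (b), it suffices to consider sequences along which $\kappa$ has a limit in $[0,\infty]$.

**The case $\kappa\to0$.** Averaged over $a_1$, the intensity of the $b_n$ is at most $\kappa$. On bounded sets it is asymptotic to $\kappa\int\rho^2=\kappa/(2\sqrt\pi)$. Fix $L$, and split $\langle1-J\rangle$ and $\langle V\rangle$ according to the number of points in $[-L,L]$.

- Configurations with no point there contribute $O(\kappa/L)$, by Lemmas 1 and 3.
- Configurations with two or more points contribute $O(\kappa^2L^2)$.
- If there is exactly one point, at $b$, the configuration converges in probability to $(0,b,\infty,\dots)$. Proposition 2 then reduces the problem to a $2\times2$ matrix.

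For that matrix, $1-J=2h$ and $V=2h^2/q$, where

$$h=\frac{|W_{12}|^2}{(b+W_{22}-W_{11})^2+4|W_{12}|^2}.$$

We have $\int2h\,db=\pi|W_{12}|$ and $\int2h^2db=\pi|W_{12}|/8$. Letting $L\to\infty$ gives

$$1-\langle J\rangle\sim\tfrac{\sqrt\pi}2\,\kappa\,\mathbb E|W_{12}|,\qquad\langle V\rangle\sim\frac{1-\langle J\rangle}{8q}.$$

Since $\mathbb E|W_{12}|$ equals $\sqrt{2/\pi}$ for the GOE and $\sqrt\pi/2$ for the GUE, this proves (d).

The same argument for the Poisson process gives $1-j(x)\sim\pi x\,\mathbb E|W_{12}|\sim8q\,v(x)$ as $x\to0$. So $1-\mathcal J$ and $\mathcal V$ have the asymptotics just found. It also follows that $1-\mathcal J(\kappa)$, $\mathcal V(\kappa)$ and $\int v$ are strictly positive.

**The case $\kappa\to\kappa_0\in(0,\infty)$.** Dominated convergence gives $\langle J\rangle\to\mathcal J(\kappa_0)$ and $\langle V\rangle\to\mathcal V(\kappa_0)$. These limits are positive, and $\mathcal J(\kappa_0)<1$.

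**The case $\kappa\to\infty$.** By (C1), energies with $x>\sqrt\kappa$ contribute $O(\kappa^{-9/8}\sqrt{\ln\kappa})$ to $\langle J\rangle$. For the others, substitute $E(x)=\sqrt{2\ln(\kappa\rho(0)/x)}$ and use the symmetry $E\to-E$. Their contribution is

$$\frac2\kappa\int_0^{\sqrt\kappa}\frac{j_D(E(x))}{E(x)}\,dx .$$

On this range $E(x)\ge c\sqrt{\ln\kappa}$, and $E(x)\sim\sqrt{2\ln\kappa}$ for fixed $x$. By (C1) and dominated convergence,

$$\langle J\rangle\sim\frac{\sqrt2}{\kappa\sqrt{\ln\kappa}}\int_0^\infty j(x)\,dx .$$

The same calculation applies to $\mathcal J$ and, with $v$ in place of $j$, to $\langle V\rangle$ and $\mathcal V$.

In all three cases $D\langle J\rangle\to\infty$, because $\kappa\le\sqrt D$. Equation (2) therefore gives $1-\langle c_{\rm avg}\rangle=(D\langle J\rangle-1)/(D-1)\sim\langle J\rangle$. This proves (b) and (c). ∎

## Appendix D: Derivation for $\gamma<1$

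Rescale $H$ to $\operatorname{diag}(\alpha)+W/\sqrt D$, and put $\nu=(1-\gamma)/4$. With overwhelming probability, $\max|\alpha_n|\le D^{-\nu}$ and the spectrum lies in $[-3,3]$. We use two known results, valid uniformly for deterministic $\alpha$ with $\max|\alpha_n|\le1/4$.

1. *Delocalization* [8,14]. For all $\epsilon,p>0$, we have $\max_{k,n}|\psi_k(n)|^2\le D^{\epsilon-1}$ with probability $1-O(D^{-p})$. The required boundedness of the Dyson solution $m_n=(\alpha_n-\omega)^{-1}$ holds, since $D^{-1}\sum|m_n|^2\le1$ forces $|m_n|\le2$.
2. *Minami's bound* [15]. The number $N_I$ of eigenvalues in an interval $I$ satisfies $\mathbb E\,N_I(N_I-1)\le(CD|I|)^2$.

Choose $k\ne l$ uniformly, give the two eigenvectors independent random signs or phases, and put $X=\sqrt D\psi_k$ and $Y=\sqrt D\psi_l$. We show that the moments of $(X_n,Y_n)_{n\le4}$ up to degree eight converge to those of independent standard Gaussians.

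Replace $\alpha_n$ by $\tau\alpha_n$ for $n\le4$, with $0\le\tau\le1$. Call $k$ good if, at $\tau=0$, the eigenvalue $E_k$ is at least $D^{-1-\nu/2}$ from all others. By Minami's bound, the mean number of pairs within distance $h$ is at most $CD^2h$. So the mean fraction of bad $k$ is $O(D^{-\nu/2})$, and

$$\mathbb E\sum_{k\ \rm good}\ \sum_{m\ne k}|E_k-E_m|^{-1}\le CD^2\ln D .$$

We apply delocalization at the endpoints and under the integral over $\tau$. The eigenvalues then move by at most $D^{\epsilon-1-\nu}$, so the distances in this sum change by less than a factor two. First-order perturbation theory gives

$$|\partial_\tau\sqrt D\,\psi_k(n)|\le D^{\epsilon-1-\nu}\sum_{m\ne k}|E_k-E_m|^{-1}.$$

Each fixed moment therefore changes by $O(D^{C\epsilon-\nu/2})=o(1)$ between $\tau=0$ and $\tau=1$.

At $\tau=0$ the ensemble is invariant under $O(4)$ or $U(4)$ acting on the first four sites. Each moment tensor is then a linear combination of Wick pairings. The coefficient of a pairing is the moment in which different pairs occupy different sites.

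At $\tau=1$, permutation symmetry turns such a moment into an average over distinct sites. Up to $O(D^{\epsilon-1})$, this is a product of the factors $\|X\|^2/D=\|Y\|^2/D=1$ and $\langle X|Y\rangle/D=0$. These are the Gaussian coefficients, which proves the claim.

Consequently $D\langle J\rangle=\mathbb E|X_1|^4\to1+\theta$, and

$$D\langle V\rangle=2\,\mathbb E|X_1Y_1X_2Y_2|^2+\mathbb E\big[\bar X_1^2Y_1^2X_2^2\bar Y_2^2\big]+o(1)\to2+(\theta-1).$$

Equation (2) now gives (a). ∎

## Appendix E: Derivation for GUE

**A positive formula at finite size.** For an eigenvector $\psi$ of $H(b)$, put $\phi_n=|\psi(n)|^2$, and let

$$m=\sum_n\phi_nb_n,\qquad\chi(z)=\sum_n\phi_n\prod_{n'\ne n}(b_{n'}-z).$$

We start from the exact Kac–Rice formula of [9, Sec. 3]. It states that the mean density of eigenpairs $(E,\phi)$, with $\phi$ on the simplex, is a constant independent of $b$ times

$$e^{-\sum\phi_n(b_n-m)^2-(E-m)^2/2}\int(y_1-y_2)^2e^{-(y_1^2+y_2^2)/2}\chi(E-iy_1)\chi(E-iy_2)\,dy_1dy_2 .$$

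Write $y_{1,2}=y_0\pm y$ and integrate over $E$ and $y_0$. The product of the two $\chi$'s is a polynomial in $E-iy_0$, where $E$ and $y_0$ have Gaussian weights of variances $1$ and $1/2$. Its mean is unchanged if $E-iy_0$ is replaced by a real Gaussian of mean $m$ and variance $1/2$. Taking this variable as $\operatorname{Re}z$, and $y=\operatorname{Im}z$, we get

$$\mathbb E\sum_kg(\phi^{(k)})=\frac2\pi\int_{\mathbb C}d^2z\,y^2\int d\phi\;g(\phi)\,e^{-\sum\phi_n|b_n-z|^2}|\chi(z)|^2 .$$

The constant is fixed by taking $b=0$ and $g=1$. Equivalently, if $\mathbf E$ averages over independent exponential variables $\phi_n$ of rates $|b_n-z|^2$,

$$\mathbb E\sum_kp_k^r=\frac2\pi\int d^2z\,y^2\,\mathbf E\Big[\delta\Big(1-\sum_n\phi_n\Big)\,\phi_1^r\,\Big|\sum_n\frac{\phi_n}{b_n-z}\Big|^2\Big].\tag{E1}$$

The delta function is integrated against the density of $\phi_1$.

**The Poisson average.** Let $F_r(a)$ be the mean of the right side of (E1) for the Poisson configuration of intensity $x=a/\pi$. Truncate the configuration, and apply Fatou's lemma to the nonnegative weights $\phi_1^2$ and $\phi_1-\phi_1^2$. With Proposition 2 this gives

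$$F_2\le j,\qquad F_1-F_2\le1-j .$$

Thus $F_1\le1$, and $F_2=j$ wherever $F_1=1$.

By scaling, replacing $\delta(1-\sum\phi_n)$ with $\delta(\tau-\sum\phi_n)$ gives $\tau^rF_r(a/\sqrt\tau)$. So

$$L_r(a)=\int_0^\infty e^{-\tau}\tau^rF_r(a/\sqrt\tau)\,d\tau$$

is obtained by replacing the delta function with $e^{-\sum\phi_n}$. By translation invariance we may set $z=iy$ and integrate over $b_1$ instead of $\operatorname{Re}z$. Put $u=(1+y^2)^{-1/2}$, $S=1-u^2$ and $c_r=\Gamma(r+\frac12)/\sqrt\pi$. The basic integral is

$$\int db\int_0^\infty d\phi\;\phi^re^{-\phi(b^2+u^{-2})}=\pi c_ru^{2r+1}.$$

The factor $e^{-\sum_{n\ge2}\phi_n}$ has mean $e^{-au}$. It tilts the pairs $(b_n,\phi_n)$ to a Poisson process of intensity $x(b^2+y^2)e^{-\phi(b^2+u^{-2})}$. Under this law, $\sum_{n\ge2}\phi_n/(b_n-iy)$ has mean $iayu^3/2$ and variance $3au^5/4$. Integrating over $b_1$ and $\phi_1$, and using $y^2|dy|=\sqrt S\,u^{-4}du$, we find

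$$L_r(a)=4\int_0^1e^{-au}(A_0+aA_1+a^2A_2)\,du,$$

$$\begin{aligned}A_0&=c_{r+2}\,u^{2r+1}S^{1/2},\\ A_1&=u^{2r}\left[\tfrac38c_{r-1}S^{1/2}+(c_{r+1}+\tfrac34c_r)S^{3/2}\right],\\ A_2&=u^{2r-1}\left[\tfrac18c_{r-1}S^{3/2}+\tfrac14c_rS^{5/2}\right].\end{aligned}$$

Differentiation gives

$$A_1+A_2'=c_ru^{2r-2}S^{3/2}\left[\tfrac r2+\tfrac{2r+1}4u^2\right],\qquad A_0+A_1'+A_2''=r(r-1)c_ru^{2r-3}S^{1/2}.$$

For $r>1$ we can integrate by parts without boundary terms, so

$$L_r(a)=4r(r-1)c_r\int_0^1e^{-au}u^{2r-3}\sqrt{1-u^2}\,du .\tag{E2}$$

Letting $r\downarrow1$ gives $L_1=1$. Since $F_1\le1$, this forces $F_1=1$ almost everywhere, and hence $F_2(a)=j(a/\pi)$ almost everywhere.

**Inversion.** For $0<\operatorname{Re}\mu<2$, the Mellin transform of (E2) at $r=2$ gives

$$\int_0^\infty a^{\mu-1}j(a/\pi)\,da=\frac{3\sqrt\pi}2\,\frac{\Gamma(\mu)\,\Gamma(1-\frac\mu2)}{\Gamma(3+\frac\mu2)\,\Gamma(\frac{5-\mu}2)} .$$

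At $\mu=1$ this gives $\int j\,dx=4/(5\sqrt\pi)$, which is the stated value of $C_j$.

The right side decays exponentially on vertical lines and $j$ is continuous, so Mellin inversion applies at every $x>0$. The pole at $\mu=2$ gives $j(x)\sim(\pi x)^{-2}$ for large $x$. Moving the contour to the left, the remainder vanishes by Stirling's formula, and the residues at $\mu=-n$ give (3). Finally, termwise integration with $\int\rho^{n+1}=(2\pi)^{-n/2}(n+1)^{-1/2}$ gives the series for $\mathcal J$. This proves (e). ∎
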